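# The Secrecy Capacity of Massive MIMO with Low-Resolution DACs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-system ergodic secrecy capacity of a massive multiple-input multiple-output (MIMO) downlink with finite-resolution digital-to-analog converters (DACs). A base station with $N$ antennas serves $K$ users and knows only the statistics of its channel to an eavesdropper with $\alpha N$ antennas. The quantizer is not linearized, and neither the precoder nor the eavesdropper's receiver is restricted. For $\log N\ll K\ll N$ and all but countably many values of the eavesdropper's signal-to-noise ratio (SNR) $\gamma_e$, the secrecy capacity per user converges to $[\log(\gamma_0V)]^+$. Here $\gamma_0$ is the users' SNR, and $V$ is a single-letter quantity: the largest variance that the base station can force on an unbiased estimate of one DAC output. For one-bit DACs, $V=m/(1-m)$, where $m$ is the mean-square error of optimal multiuser estimation. The capacity is achieved by point-to-point wiretap codes and a precoder of complexity $O(NK)$. For $\alpha<1$ and large $\gamma_e$, the required resolution has a sharp threshold at $\frac{\alpha}{2}\log_2\gamma_e$ bits.

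## I. Introduction

Physical layer security protects a message without any assumption on the adversary's computing power. Its fundamental limit is the secrecy capacity of the wiretap channel [2], [3]. For Gaussian MIMO channels known to the transmitter, this capacity was found in [4], [5]. A passive eavesdropper, however, does not disclose its channel. The usual remedy is artificial noise (AN) [6], which massive MIMO systems combine with linear precoding [7]. When only the statistics of the eavesdropper's channel are known, AN has been optimized within the Gaussian class [8]. This gives achievable rates but not the capacity.

Large arrays also call for inexpensive DACs. Xu, Xu, Zhu, Ng, and Swindlehurst [1] asked how their resolution affects secrecy. They replaced the quantizer by its Bussgang model, treated the quantization error as Gaussian noise, and derived secrecy rates for zero-forcing precoding with two kinds of AN. One-bit systems with an active eavesdropper or a reflecting surface were studied in [9], [10]. A separate line of work treats linearly precoded finite constellations, whose secrecy rate can fall to zero at high SNR [11]–[13].

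Two difficulties separate these results from the capacity. First, the transmitted vector lies in a finite set. A strong eavesdropper can decode it and thereby remove both the AN and the quantization error, so a rate computed from a Gaussian model need not be secure. Second, the base station (BS) may use any nonlinear or randomized precoder, so such a rate need not be an upper bound either. To our knowledge, matching bounds have not been obtained for any DAC resolution.

This paper gives matching bounds when the users are many but much fewer than the antennas. Its contributions are as follows.

1) For every finite DAC alphabet, the secrecy capacity per user converges to $[\log(\gamma_0V(\gamma_e))]^+$ at every continuity point of the monotone function $V$ defined in (8). The converse covers all codes and precoders, even with cooperating users.

2) An explicit precoder achieves this limit. Almost all antennas send AN that is aimed at the users. A vanishing fraction of the antennas cancels this AN at the users and inserts the data.

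3) For one-bit DACs we solve the optimization that defines $V$. The result shows that the Bussgang prediction can lie on either side of the capacity.

4) For $\alpha<1$ and $\gamma_e\to\infty$, let $b$ be the number of bits per real dimension. If $b-\frac\alpha2\log_2\gamma_e\to-\infty$, no DAC supports a positive limiting rate. If $b-\frac\alpha2\log_2\gamma_e\to+\infty$, uniform DACs attain the rate of unquantized Gaussian AN.

Several of our tools come from earlier work. The scalar description of optimal multiuser estimation is due to Tanaka [14] and Guo and Verdú [15], and the associated mutual information formula was proved for real channels in [16], [17]. We derive the complex version that we need using leave-one-out arguments (see [18]), overlap concentration at points of differentiability (see [19]), and a Hamilton–Jacobi equation in the manner of [20]. We also use Barankin's theory of unbiased estimation [21], Maurer's device of publicly sending a masked signal [22], the projection argument of [23], local asymptotic normality [24], the martingale coupling of [25], and a correlated-noise converse as in [4], [5].

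Section II describes the model. Section III establishes the capacity, and Section IV studies its dependence on the DACs. Section V gives a numerical example, and Section VI concludes.

*Notation:* $(\cdot)^*$ and $(\cdot)^\dagger$ denote the conjugate and the conjugate transpose. $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. Scalar functions act on vectors entrywise. A subscript $-k$ deletes entry or row $k$. Logarithms are natural unless a base is shown, and $[x]^+=\max\{x,0\}$. The letter $C$ denotes constants that do not depend on $N$ or $K$.

## II. System Model

### A. Model for Low-Resolution DACs

A pair of $b$-bit DACs outputs one of $4^b$ complex numbers. More generally, we fix any alphabet $\mathcal A\subset\mathbb C$ with $L\ge2$ points and put $A=\max_{a\in\mathcal A}|a|^2$. In every channel use, the BS sends a vector satisfying

$$\mathbf x\in\mathcal A^N,\qquad \|\mathbf x\|^2\le N. \tag{1}$$

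A distribution $p$ on $\mathcal A$ is called *admissible* if it has full support and either $\sum_ap(a)|a|^2<1$ or $A\le1$. We assume that an admissible distribution exists.

### B. Secure Massive MIMO Transmission

The $K$ single-antenna users and the $M$-antenna eavesdropper receive, respectively,

$$\mathbf y=\frac{\mathbf H\mathbf x}{\sqrt N}+\frac{\mathbf w_0}{\sqrt{\gamma_0}},\qquad \mathbf z=\frac{\mathbf G\mathbf x}{\sqrt N}+\frac{\mathbf w}{\sqrt{\gamma_e}}. \tag{2}$$

All entries of $\mathbf H,\mathbf G,\mathbf w_0,\mathbf w$ are independent $\mathcal{CN}(0,1)$ variables, drawn afresh in each channel use. The BS knows $\mathbf H$ but not $\mathbf G$, and the eavesdropper knows both. This is the system of [1], with the true DAC alphabet and with the eavesdropper's noise retained.

The BS may use any randomized encoder for independent uniform messages $\mathsf W=(\mathsf W_1,\dots,\mathsf W_K)$, each of rate $R$. The rate is achievable if, as the blocklength $n$ grows, the error probability of every user vanishes and

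$$I(\mathsf W;\mathbf z^n,\mathbf G^n,\mathbf H^n)=o(n). \tag{3}$$

The supremum of achievable rates is the secrecy capacity per user, $C_N$. By the chain rule, (3) is equivalent to keeping each message secret from an eavesdropper who knows all the other messages. Throughout, $N\to\infty$ along an arbitrary sequence with $M/N\to\alpha\in(0,\infty)$.

### C. Equivalent Scalar Channel

Let $X\sim p$ and $Y=\sqrt sX+W$, with $W\sim\mathcal{CN}(0,1)$. Write $I_p(s)=I(X;Y)$, and let $m_p(s)$ be the minimum mean-square error (MMSE) of estimating $X$. Then $I_p'=m_p$, and $m_p$ is nonincreasing [26]. Let $\pi(Y)$ be the posterior distribution of $X$, and put $\hat f=\mathbb E[f(X)|Y]$ for $f:\mathcal A\to\mathbb C$.

For $p$ with full support, define the least variance of an unbiased estimator,

$$v(p,s)=\min\big\{\mathbb E|\varphi(Y)-X|^2:\ \mathbb E[\varphi(Y)|X=a]=a\ \text{ for all }a\in\mathcal A\big\}. \tag{4}$$

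To compute it, let $B$ be the $L\times L$ matrix whose row $a$ is $\mathbb E[\pi(Y)|X=a]$. On $L^2(p)$ it is self-adjoint, with $\langle f,Bf\rangle=\mathbb E|\hat f|^2$. It is invertible because Gaussian densities with distinct means are linearly independent.

Put $\iota(a)=a$ and $c=B^{-1}\iota$. Then $\varphi=\hat c$ is unbiased. Any other unbiased $\varphi'$ satisfies $\mathbb E[(\varphi'-\varphi)\varphi^*]=\mathbb E[(\varphi'-\varphi)c(X)^*]=0$. Hence $\varphi$ is optimal, and

$$v(p,s)=\langle\iota,B^{-1}\iota\rangle-\mathbb E|X|^2. \tag{5}$$

The estimator $Y/\sqrt s$ shows that $v(p,s)\le1/s$. Also, $v$ is nonincreasing in $s$, since an estimator can add noise to $Y$ and average over it.

The eavesdropper's effective SNR is a minimizer over $s>0$ of

$$\Phi(s;p,\gamma_e,\ell)=\ell I_p(s)+s/\gamma_e-\alpha\log s. \tag{6}$$

The parameter $\ell>0$ is needed only in the proofs. Every minimizer satisfies

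$$\ell m_p(s)+1/\gamma_e=\alpha/s. \tag{7}$$

If $\gamma'<\gamma''$, then *every minimizer for $\gamma'$ is strictly smaller than every minimizer for $\gamma''$*. Indeed, adding the two optimality inequalities gives the weak inequality, and (7) excludes equality. In particular, for fixed $p$ and $\ell$, the minimizer is unique for all but countably many $\gamma_e$.

Finally, define

$$V(\gamma_e)=\sup\big\{v(p,s):\ p\text{ admissible},\ s\text{ minimizes }\Phi(\cdot\,;p,\gamma_e,1)\big\}. \tag{8}$$

This function is positive, finite, and nonincreasing. Its one-sided limits are denoted by $V(\gamma_e\pm)$.

## III. Ergodic Secrecy Capacity

We first describe what the eavesdropper learns about an independent and identically distributed (i.i.d.) input. We then give a lower and an upper bound on $C_N$.

### A. Estimation at the Eavesdropper

**Lemma 1.** *Let $p$ have full support, let $N'/N\to\ell>0$, and suppose that (6) has a unique minimizer $s$. Let $\mathbf x\in\mathcal A^{N'}$ be i.i.d. $p$, and let $\mathbf z$ be as in (2), with $\mathbf G$ of size $M\times N'$. Let $\pi_i$ be the posterior distribution of $x_i$ given $(\mathbf z,\mathbf G)$.*

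*(a) The empirical distribution of the pairs $(x_i,\pi_i)$ converges weakly, in probability, to the law of $(X,\pi(Y))$.*

*(b) For any side information $S$ with $I(\mathbf x;S|\mathbf z,\mathbf G)=o(N)$, and any $f:\mathcal A\to\mathbb C$,*
$$\mathbb E\big\|\mathbb E[f(\mathbf x)|\mathbf z,\mathbf G,S]-\mathbb E[f(\mathbf x)|\mathbf z,\mathbf G]\big\|^2=o(N).$$

*Proof:* See Appendix A. ∎

### B. Achievable Secrecy Rate of Each User

Fix an admissible $p$ and $s>0$. With $c$ as above, put $\psi=c-\iota$ and $\psi_0=(\iota-\mathbb EX)/\operatorname{Var}X$. Both functions have mean zero.

Writing $\hat X=\mathbb E[X|Y]$, we have $\hat\psi=\varphi-\hat X$. Orthogonality gives $v=m_p+\mathbb E|\hat\psi|^2$, and unbiasedness gives $\mathbb E[(\varphi-X)\psi(X)^*]=0$. Therefore

$$\mathbb E\big[(X-\hat X)(\psi(X)-\hat\psi)^*\big]=\mathbb E|\hat\psi|^2=v(p,s)-m_p(s). \tag{9}$$

For $f\in\{\psi,\psi_0\}$, define a *random quantizer* that maps $\theta\in\mathbb C$ to $a\in\mathcal A$ with probability

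$$Q_f(a|\theta)=p(a)\big[1+2\chi(|\theta|)\operatorname{Re}(\theta^*f(a))\big]. \tag{10}$$

Here $\chi$ is a smooth cutoff with values in $[0,1]$ that equals one near zero. Its support is so small that the bracket is at least $1/2$.

Split the array into $N_2=\lceil N^{3/4}K^{1/4}\rceil$ data antennas and $N_1=N-N_2$ AN antennas, and write $\mathbf H=[\mathbf H_1\ \mathbf H_2]$. Fix $P,T,\delta>0$. Each user has its own wiretap code with $\mathcal{CN}(0,P)$ symbols. Given the vector $\mathbf U\in\mathbb C^K$ of code symbols, the precoder proceeds as follows.

1) Draw $\mathbf t\sim\mathcal{CN}(\mathbf 0,T\mathbf I_K)$. Obtain $\mathbf x_1$ by applying $Q_\psi$ independently to the entries of $\mathbf H_1^\dagger\mathbf t/\sqrt N$.

2) Draw $\boldsymbol\zeta\sim\mathcal{CN}(\mathbf 0,\mathbf I_K)$. Compute $\mathbf u=\mathbf H_1\mathbf x_1/\sqrt N$, $\tilde{\mathbf u}=\mathbf u+\sqrt\delta\boldsymbol\zeta$, and $\mathbf e=\mathbf U-\tilde{\mathbf u}$.

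3) Obtain $\mathbf x_2$ by applying $Q_{\psi_0}$ independently to the entries of $(\sqrt N/N_2)\mathbf H_2^\dagger\mathbf e$. Send $(\mathbf x_1,\mathbf x_2)$, or a fixed feasible vector if this one violates (1).

The data antennas deliver approximately $\mathbf e$, so the users receive approximately $\mathbf U$. The eavesdropper may learn $\mathbf e$, but it must still estimate the mask $\mathbf u$.

**Theorem 1.** *If $K/N\to0$, then $\liminf C_N\ge[\log(\gamma_0V(\gamma_e+))]^+$. Rates approaching this bound are achieved by the precoder above. The BS needs only the current $\mathbf H$, and the users need no channel knowledge.*

*Proof:* See Appendix B. ∎

### C. Upper Bound for the Secrecy Rate

The next lemma holds for every input vector, including vectors chosen as functions of $\mathbf H$. It says that, after a hint of $O(\log N)$ nats, the eavesdropper can emulate a user whose noise is white and Gaussian with variance close to $V$.

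**Lemma 2.** *Let $K\to\infty$, $K/N\to0$, and $V'>V(\gamma_e-)$. Put $Z=(\mathbf z,\mathbf G,\Omega)$, where $\Omega$ is an independent random seed. There exist an index $J=J(\mathbf x,Z)$ with at most $N^C$ values, an estimate $\hat{\mathbf u}=\hat{\mathbf u}(Z,\mathbf H,J)$, and a function $\Xi$ with $\mathbb E\,\Xi(\mathbf H)=o(K)$, with the following property. For every $\mathbf x$ satisfying (1) and every $\mathbf H$, one can couple $Z$ with a vector $\boldsymbol\nu\sim\mathcal{CN}(\mathbf 0,V'\mathbf I_K)$ so that*

$$\mathbb E\Big[\big\|\hat{\mathbf u}-\mathbf H\mathbf x/\sqrt N-\boldsymbol\nu\big\|^2\,\Big|\,\mathbf x,\mathbf H\Big]\le\Xi(\mathbf H). \tag{11}$$

*Proof:* See Appendix C. ∎

**Theorem 2.** *If $K/N\to0$ and $K/\log N\to\infty$, then $\limsup C_N\le[\log(\gamma_0V(\gamma_e-))]^+$. This holds even if the users cooperate, and they and the BS know $\mathbf H^n$ in advance.*

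*Proof:* Take $V'>\max\{V(\gamma_e-),1/\gamma_0\}$ and put $\kappa=1/(\gamma_0V')<1$. Reliability and leakage depend only on the two marginal channels, so we may correlate these channels freely.

In each channel use, apply Lemma 2 and realize the users' noise as $\kappa\boldsymbol\nu+\boldsymbol\zeta'$. Here $\boldsymbol\zeta'\sim\mathcal{CN}(\mathbf 0,\gamma_0^{-1}(1-\kappa)\mathbf I_K)$ is independent of everything else. Given $(\mathbf x,\mathbf H)$, this sum has the required law $\mathcal{CN}(\mathbf 0,\gamma_0^{-1}\mathbf I_K)$.

Fano's inequality and (3) give

$$nKR-o(n)\le I(\mathsf W;\mathbf y^n|Z^n,\mathbf H^n)\le\sum_{j=1}^n\big[h(\mathbf y_j|Z_j,\mathbf H_j)-h(\boldsymbol\zeta'_j)\big].$$

By (11), $\mathbf y-\hat{\mathbf u}$ differs from $\boldsymbol\zeta'-(1-\kappa)\boldsymbol\nu$ by $o(K)$ in mean square, uniformly over all codes. The latter vector has variance $(1-\kappa)V'$ per entry. Hence

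$$h(\mathbf y|Z,\mathbf H)\le H(J)+h(\mathbf y-\hat{\mathbf u})\le C\log N+K\log\big(\pi e[(1-\kappa)V'+o(1)]\big).$$

Subtracting $h(\boldsymbol\zeta')=K\log(\pi e(1-\kappa)/\gamma_0)$ yields $C_N\le\log(\gamma_0V')+o(1)$. Now let $V'$ decrease to its lower limit. ∎

### D. The Secrecy Capacity

Theorems 1 and 2 together give the main result.

**Theorem 3.** *Let $M/N\to\alpha$, $K/N\to0$, and $K/\log N\to\infty$. At every continuity point $\gamma_e$ of $V$, hence for all but countably many $\gamma_e$, and for every $\gamma_0>0$,*

$$\lim_{N\to\infty}C_N=\big[\log\big(\gamma_0V(\gamma_e)\big)\big]^+. \tag{12}$$

We make three observations.

1) Formula (12) is the secrecy capacity of a scalar Gaussian wiretap channel with unlimited input power and noise variances $1/\gamma_0$ and $V$. The array gain removes the power limitation. The DAC alphabet and the eavesdropper's array enter only through $V$.

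2) The theorem covers the proportional regime of [1] at light loading. For $K=\lfloor\beta N\rfloor$, both $\liminf_NC_N$ and $\limsup_NC_N$ tend to (12) as $\beta\to0$. Otherwise, a diagonal sequence would contradict Theorem 3.

3) The eavesdropper's noise cannot be neglected. The map $\mathbf x\mapsto\mathbf G\mathbf x$ is almost surely injective on $\mathcal A^N$. A noiseless eavesdropper therefore recovers $\mathbf x$, and $C_N=0$ even when $M=1$.

## IV. Secrecy Capacity Analysis

### A. One-Bit DACs

Let $\mathcal A=\{(\pm1\pm j)/\sqrt2\}$. For the uniform distribution, with $\xi\sim\mathcal N(0,1)$,

$$I(s)=2s-2\,\mathbb E\log\cosh(s+\sqrt s\xi),\qquad m(s)=1-\mathbb E\tanh(s+\sqrt s\xi).$$

**Corollary 1.** *For one-bit DACs, let $s_\star$ be the smallest minimizer of $I(s)+s/\gamma_e-\alpha\log s$. Then*

$$V(\gamma_e)=\frac{m(s_\star)}{1-m(s_\star)}. \tag{13}$$

*Proof:* For uniform $p$, rotational symmetry gives $\mathbb E[\hat X|X]=(1-m)X$. Thus $\varphi=\hat X/(1-m)$ and $v=m/(1-m)$.

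Both $\hat X$ and $\varphi$ have the same mean-square error at all four symbols. Using them under any other prior $p$ shows that $m_p\le m$ and $v(p,s)\le m(s)/(1-m(s))$.

It follows that $I-I_p$ is nondecreasing. If a minimizer for $p$ were smaller than $s_\star$, it would therefore also be a minimizer for the uniform law, which is impossible. Since $m$ is nonincreasing, (13) follows. ∎

### B. Impact of the DAC Resolution

Let $s_G$ be the positive root of $s/(1+s)+s/\gamma_e=\alpha$. This is (7) for a unit-power Gaussian input. For $\alpha<1$, we have $1/s_G\to(1-\alpha)/\alpha$ as $\gamma_e\to\infty$.

**Theorem 4.** *Every alphabet with $L$ points satisfies*

$$V(\gamma_e)\le\min\Big\{\frac1{s_G},\ \frac{e\,L^{1/\alpha}}{\alpha\gamma_e}\Big\}. \tag{14}$$

*Now let $\alpha<1$, $\gamma_e\to\infty$, and $L=4^b$, and put $\Delta=b-\frac\alpha2\log_2\gamma_e$.*

*(a) If $\Delta\to-\infty$, then $V(\gamma_e\pm)\to0$ for every choice of alphabets.*

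*(b) If $\Delta\to+\infty$, then $V(\gamma_e\pm)\to(1-\alpha)/\alpha$ for suitably scaled uniform DACs.*

*Proof:* See Appendix D. ∎

A positive limiting capacity thus requires $b>\frac\alpha2\log_2\frac{\alpha\gamma_e}{e\gamma_0}$. Each 6 dB of eavesdropper SNR costs $\alpha$ bits of resolution.

### C. Comparison with the Bussgang Model

Let $\alpha<1$. In the null-space AN rate of [1, (27)], let the user loading and then the signal power fraction tend to zero. With $\rho$ the distortion factor of the DAC, the result is

$$\Big[\log\frac{(1-\alpha)\gamma_0}{\alpha(1+\rho\gamma_0)}\Big]^+. \tag{15}$$

For $\rho=0$, this agrees with Theorem 4(b). For $\rho>0$, it differs from the capacity in two ways.

First, (15) saturates in $\gamma_0$, whereas (12) grows as $\log\gamma_0$. The BS knows its own quantization error and can cancel it at the users.

Second, (15) is derived for a noiseless eavesdropper and can be positive. By (14), the true limit is zero for every fixed alphabet once $\gamma_e$ is large enough.

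## V. Numerical Example

The following values are approximate evaluations of the limiting formulas, not finite-size simulations. Take one-bit DACs, $\gamma_0=10$ dB, and $\alpha=1/8$, an antenna ratio used in [1].

For large $\gamma_e$, the function in Corollary 1 has two local minima. The first lies at $s\approx0.143$ and has value about $0.377$. The second lies at $s\approx\alpha\gamma_e$ and has value about $\log4+\alpha-\alpha\log(\alpha\gamma_e)$. They exchange roles at $\gamma_e\approx48.5$ dB.

Just below this threshold, $V\approx6.92$, compared with the Gaussian value $7$. The capacity is about $6.11$ bits per user, and one-bit DACs lose less than $0.02$ bit. Above the threshold, $V$ is exponentially small in $\alpha\gamma_e$ and the capacity is zero. Formula (15), with $\rho=0.3634$, gives $3.92$ bits on both sides.

## VI. Conclusions

We have found the limiting secrecy capacity of the massive MIMO downlink for every finite DAC alphabet, together with a low-complexity precoder that achieves it. Coarse DACs can be nearly lossless while the eavesdropper is unable to decode the array output, but secrecy can collapse once it is able to do so.

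The results assume perfect knowledge of the user channels and independent Rayleigh fading. The exact capacity at a fixed positive ratio $K/N$, and at a fixed number of users, remains open.

## Appendix A: Proof of Lemma 1

Put $\tau=1/\gamma_e$ and $\lambda=\tau^{-1/2}$, and define

$$\Psi_N(N',\tau)=\tfrac1N\big[h(\mathbf z|\mathbf G)-M\log\pi e\big]=\tfrac1N\big[I(\mathbf x;\mathbf z|\mathbf G)+M\log\tau\big].$$

By de Bruijn's identity and the monotonicity of Fisher information, $\Psi_N$ is concave in $\tau$, with slope in $[0,M/(N\tau)]$. By the chain rule,

$$N\big[\Psi_N(N'+1,\tau)-\Psi_N(N',\tau)\big]=I(x_{N'+1};\mathbf z|\mathbf G)\in[0,\log L], \tag{16}$$

where the right side refers to the system with $N'+1$ inputs. Along a subsequence, $\Psi_N(\lfloor\ell N\rfloor,\tau)$ therefore converges locally uniformly. The limit $\Psi(\ell,\tau)$ is locally Lipschitz and concave in $\tau$, and $\Psi(0,\tau)=\alpha\log\tau$.

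In Steps 1 and 2, let $N'/N\to\ell$, suppose that $\Psi(\ell,\cdot)$ is differentiable at $\tau$, and let $s$ denote this derivative. We also give the receiver an observation $\mathbf o=\sqrt{\kappa_N}f(\mathbf x)+\mathbf w'$. Here $\mathbf w'$ is independent standard Gaussian noise, and $\kappa_N\to0$, possibly with $\kappa_N=0$.

*Step 1: Concentration of the residuals.* Let $\langle\cdot\rangle$ average over a posterior sample $\mathbf x'$. Put $\mathbf D=\mathbf G(\mathbf x-\mathbf x')/\sqrt N$ and $\mathbf r=\mathbf w+\lambda\mathbf D$. Define

$$F(\lambda')=\frac1N\log\sum_{\mathbf x'}p(\mathbf x')\exp\big(-\|\mathbf w+\lambda'\mathbf D\|^2-\|\mathbf o-\sqrt{\kappa_N}f(\mathbf x')\|^2+\|\mathbf w'\|^2\big).$$

The last two terms in the exponent sum to $o(N)$ in probability, uniformly in $\mathbf x'$. Without them,

$$\mathbb EF(\lambda')\to F_\infty(\lambda'):=-\alpha(1+2\log\lambda')-\Psi(\ell,\lambda'^{-2}).$$

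We claim that $F\to F_\infty$ in probability, and for this we may omit those two terms. Work on the convex set $\|\mathbf G\|,\|\mathbf w\|\le C\sqrt N$, whose probability tends to one. There $\|\mathbf D\|,\|\mathbf r\|\le C\sqrt N$ for all $\mathbf x'$, and $NF$ is $C\sqrt N$-Lipschitz in $(\mathbf G,\mathbf w,\mathbf x)$.

Given $\mathbf x$, Gaussian concentration shows that $F$ concentrates. Its conditional law is invariant under permutations of $\mathbf x$, and two typical inputs are at distance $o(\sqrt N)$ after a permutation. Finally, $-C-\|\mathbf w\|^2/N\le F\le0$ gives uniform integrability. This proves the claim.

Expanding the square gives, for real $\eta$,

$$\big\langle\exp(-2\eta\operatorname{Re}\mathbf r^\dagger\mathbf D)\big\rangle\le\exp\big(N[F(\lambda+\eta)-F(\lambda)+C\eta^2]\big).$$

Apply Markov's inequality with small $\eta$ of both signs. It follows that, in probability,

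$$-\tfrac2N\operatorname{Re}\mathbf r^\dagger\mathbf D\to F_\infty'(\lambda)=-\tfrac2\lambda(\alpha-s\tau).$$

By Bayes' rule, $(\mathbf r,\mathbf w)$ has the same law as the residuals $(\mathbf r,\mathbf r')$ of two independent posterior samples. Since $\lambda\mathbf D=\mathbf r-\mathbf w$, we obtain $\|\mathbf r\|^2/N\to\alpha$ and $\operatorname{Re}\mathbf r^\dagger\mathbf r'/N\to s\tau$. With $\boldsymbol\rho=\mathbf r-\langle\mathbf r\rangle$, this gives

$$\|\langle\mathbf r\rangle\|^2/N\to s\tau,\qquad\|\boldsymbol\rho\|^2/N\to\alpha-s\tau,\qquad\operatorname{Re}\boldsymbol\rho^\dagger\boldsymbol\rho'/N\to0. \tag{17}$$

*Step 2: Adding inputs.* Add $k\in\{1,2\}$ inputs $\xi_j\sim p$ with fresh Gaussian columns $\mathbf g_j$. For a hypothesis $\boldsymbol\xi'\in\mathcal A^k$, put $\mathbf d=\boldsymbol\xi-\boldsymbol\xi'$ and $\boldsymbol\eta=\lambda\sum_jd_j\mathbf g_j/\sqrt N$. The new entries of $\mathbf o$ contribute factors that tend to one. Apart from these, the posterior weight of $\boldsymbol\xi'$ is

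$$p(\boldsymbol\xi')\exp\big(-\|\boldsymbol\eta\|^2-2\operatorname{Re}\boldsymbol\eta^\dagger\langle\mathbf r\rangle\big)\big\langle\exp(-2\operatorname{Re}\boldsymbol\eta^\dagger\boldsymbol\rho)\big\rangle.$$

Averaged over $\boldsymbol\eta$, the last factor has first and second moments

$$\big\langle e^{\|\mathbf d\|^2\|\boldsymbol\rho\|^2/(\tau N)}\big\rangle\quad\text{and}\quad\big\langle e^{\|\mathbf d\|^2\|\boldsymbol\rho+\boldsymbol\rho'\|^2/(\tau N)}\big\rangle.$$

By (17) and boundedness, that factor converges in probability to $\exp(\|\mathbf d\|^2(\alpha/\tau-s))$. Moreover, $\|\boldsymbol\eta\|^2\to\alpha\|\mathbf d\|^2/\tau$. The variables $\lambda\mathbf g_j^\dagger\langle\mathbf r\rangle/\sqrt N$ converge in law to $\sqrt sW_j$, with $W_j$ independent $\mathcal{CN}(0,1)$.

The weights therefore converge in law, jointly with $\boldsymbol\xi$, to

$$p(\boldsymbol\xi')\prod_j\exp\big(-s|d_j|^2-2\sqrt s\operatorname{Re}d_j^*W_j\big).$$

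These are the posterior weights of $k$ independent scalar channels with SNR $s$.

*Step 3: Identifying $s$.* By Step 2, (16), and bounded convergence,

$$\partial_\ell\Psi=I_p(\partial_\tau\Psi)\quad\text{almost everywhere}. \tag{18}$$

Consider

$$\tilde\Psi(\ell,\tau)=\min_{s>0}\,[\ell I_p(s)+s\tau-\alpha\log s]+\alpha\log\alpha-\alpha.$$

This function is locally Lipschitz and concave in $\tau$, and it equals $\alpha\log\tau$ at $\ell=0$. It also satisfies (18), by the envelope theorem.

Hence $E=|\Psi-\tilde\Psi|$ satisfies $\partial_\ell E=\vartheta\,\partial_\tau E$ almost everywhere, where

$$\vartheta=\int_0^1m_p\big(u\,\partial_\tau\Psi+(1-u)\partial_\tau\tilde\Psi\big)\,du\in[0,A].$$

By concavity, $\vartheta$ is nondecreasing in $\tau$. For $0<\tau_0<\tau_1-A\ell$, integration by parts gives

$$\frac d{d\ell}\int_{\tau_0}^{\tau_1-A\ell}E\,d\tau=\int_{\tau_0}^{\tau_1-A\ell}\vartheta\,\partial_\tau E\,d\tau-A\,E(\ell,\tau_1-A\ell)\le0.$$

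Since $E(0,\cdot)=0$, we get $\Psi=\tilde\Psi$, and the whole sequence converges. When (6) has a unique minimizer, $\Psi(\ell,\cdot)$ is differentiable at $\tau$, and its derivative is that minimizer. Part (a) now follows from Step 2 with $k=2$, exchangeability, and Chebyshev's inequality.

*Step 4: Part (b).* Put $O=(\mathbf z,\mathbf G)$, and let $\mathcal M(\cdot)$ be the total MMSE of $f(\mathbf x)$ given the indicated observations. Choose $\kappa_N\to0$ so slowly that $I(\mathbf x;S|O)=o(N\kappa_N)$. By Step 2, $\mathcal M(O,\mathbf o)/N$ and $\mathcal M(O)/N$ have the same limit.

The derivative of mutual information with respect to the SNR is the MMSE [26]. Thus

$$\kappa_N\mathcal M(O,\mathbf o)\le I(\mathbf x;\mathbf o|O)\le I(\mathbf x;S|O)+I(\mathbf x;\mathbf o|O,S)\le o(N\kappa_N)+\kappa_N\mathcal M(O,S).$$

Consequently $\mathcal M(O)-\mathcal M(O,S)=o(N)$. By orthogonality, this is part (b). ∎

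## Appendix B: Proof of Theorem 1

Fix $\gamma''>\gamma_e$, an admissible $p$, and a minimizer $s''$ for $(p,\gamma'',1)$. Choose an SNR in $(\gamma_e,\gamma'')$ at which the minimizer $s$ is unique. Then $v(p,s)\ge v(p,s'')$. Raising the eavesdropper's SNR to this value can only help it. It therefore suffices to achieve $\log(\gamma_0v(p,s))$ when Lemma 1 applies with $\ell=1$.

*Step 1: Coding.* With $\mathbf U\sim\mathcal{CN}(\mathbf 0,P\mathbf I_K)$, every rate below

$$I(U_k;y_k)-I(U_k;\mathbf z,\mathbf G,\mathbf H,\mathbf U_{-k}) \tag{19}$$

is achievable. To see this, give each user an independent i.i.d. codebook. Choose its total rate below the first term and its randomization rate above the second.

Averaged over the other codebooks, user $k$ faces a memoryless wiretap channel whose eavesdropper also sees $\mathbf U_{-k}^n$. Under these two rate conditions, the standard random coding argument [3], [27] gives vanishing error probability and leakage $o(n)$. The joint leakage in (3) is at most the sum of these $K$ leakages. By symmetry we take $k=1$.

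*Step 2: The user's channel.* Let $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I_K)$ and $\theta=\mathbf h^\dagger\mathbf t'$ for a fixed vector $\mathbf t'$. Draw $X'$ from $Q_f(\cdot|\theta)$. By circular symmetry, $X'\sim p$. Since $\mathbb E[\mathbf h|\theta]=\mathbf t'\theta^*/\|\mathbf t'\|^2$, circular symmetry also gives

$$\mathbb E[\mathbf hX']=\bar\chi\,\mathbb E[Xf(X)^*]\,\mathbf t',\qquad\bar\chi=\frac{\mathbb E[|\theta|^2\chi(|\theta|)]}{\|\mathbf t'\|^2}\in[0,1].$$

Here $\bar\chi\to1$ as $\|\mathbf t'\|\to0$.

Applied to the AN antennas, this shows that $\mathbf x_1$ is i.i.d. $p$. Given $\mathbf t$, the variable $u_1$ is a normalized i.i.d. sum with mean $O(|t_1|)$. Hence $\tilde u_1$ has a bounded fourth moment, with a bound that does not depend on $P$.

For the data antennas, $\mathbf t'=\sqrt N\mathbf e/N_2$ and $\mathbb E\|\mathbf t'\|^2=O(\sqrt{K/N})\to0$. Given $\mathbf e$, the vector $\mathbf H_2\mathbf x_2/\sqrt N$ has mean $\bar\chi\mathbf e$, and each entry has variance at most $AN_2/N\to0$. Therefore $\mathbb E|y_1-U_1|^2\to\delta+1/\gamma_0$, and

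$$I(U_1;y_1)\ge\log\frac P{\delta+1/\gamma_0}-o(1). \tag{20}$$

By admissibility and Hoeffding's inequality, (1) is violated with exponentially small probability. Replacing the vector on that event changes the mean-square error above by $o(1)$. It increases the leakage by at most the entropy of the event's indicator, which is also $o(1)$. We ignore the replacement from now on.

*Step 3: The leakage.* Let $\mathbf G_1$ be the part of $\mathbf G$ belonging to the AN antennas, and put $\mathbf z_1=\mathbf G_1\mathbf x_1/\sqrt N+\mathbf w/\sqrt{\gamma_e}$. The triple $(\mathbf z,\mathbf G,\mathbf H)$ can be generated from $(\mathbf z_1,\mathbf G_1,\mathbf H_1,\mathbf e)$ with independent randomness.

Put $O=(\mathbf z_1,\mathbf G_1,\mathbf H_1,\tilde{\mathbf u}_{-1})$. Since $\mathbf U$ is independent of $(O,\tilde u_1)$,

$$I(U_1;\mathbf z,\mathbf G,\mathbf H,\mathbf U_{-1})\le I(U_1;e_1|O)\le\log\pi e(P+C)-h(\tilde u_1|O), \tag{21}$$

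where $C$ does not depend on $P$. Write $v=v(p,s)$ and $m=m_p(s)$. Steps 4–6 will show that

$$\liminf h(\tilde u_1|O)\ge\log\pi e(\delta+v_T),\qquad v_T=m+\frac{(v-m)^2}{v-m+1/T}. \tag{22}$$

Substituting (20)–(22) into (19) gives

$$\liminf C_N\ge\log\frac{\delta+v_T}{\delta+1/\gamma_0}-\log\Big(1+\frac CP\Big).$$

Letting $P\to\infty$, then $\delta\to0$ and $T\to\infty$, proves the theorem.

*Step 4: A change of measure.* From here on, $\mathbf x,\mathbf z,\mathbf G,\mathbf H$ refer to the AN antennas only, and $\mathbf h$ is the first row of $\mathbf H$. The input of quantizer $i$ is $\theta_i^-+\eta_i$, where $\eta_i=h_i^*t_1/\sqrt N$ and $\theta_i^-$ is the contribution of the other users.

Let $\mathbb P$ be the true law. Let $\mathbb P_0$ be the law under which the quantizers are fed $\theta_i^-$ alone. Put

$$S=(\mathbf t_{-1},\mathbf H_{-1},\tilde{\mathbf u}_{-1}),\qquad\mathcal G=(\mathbf z,\mathbf G,S).$$

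Under $\mathbb P_0$, the vector $\mathbf x$ is i.i.d. $p$, and $(\mathbf h,t_1)$ is independent of $(\mathbf x,\mathcal G)$. Moreover,

$$I(\mathbf x;S|\mathbf z,\mathbf G)\le I(\mathbf x;S)\le C\sum_i\mathbb E|\theta_i^-|^2+K\log(1+A/\delta)=O(K). \tag{23}$$

The first term in the last bound controls $I(\mathbf x;\mathbf t_{-1},\mathbf H_{-1})$ by the chi-square divergence of (10) from $p$. The second is the Gaussian entropy bound for $\tilde{\mathbf u}_{-1}$. It applies because the $x_i$ are independent given $(\mathbf t_{-1},\mathbf H_{-1})$.

The function $g_a(\theta)=\log[Q_\psi(a|\theta)/p(a)]$ is smooth and compactly supported. Near zero,

$$g_a(\eta)=2\operatorname{Re}(\eta^*\psi(a))-2\big(\operatorname{Re}\eta^*\psi(a)\big)^2+O(|\eta|^3).$$

The likelihood ratio $\Lambda=d\mathbb P/d\mathbb P_0$ satisfies $\log\Lambda=\sum_i[g_{x_i}(\theta_i^-+\eta_i)-g_{x_i}(\theta_i^-)]$. Expand each term to second order in $\eta_i$, and replace the derivatives at $\theta_i^-$ by those at zero. This creates three errors:

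- The first-order error is conditionally centered, with variance at most $C|t_1|^2\sum_i|\theta_i^-|^2/N$.
- The second-order error is at most $C\sum_i|\theta_i^-||\eta_i|^2$.
- The remainder is at most $C\sum_i|\eta_i|^3$.

All three vanish in $\mathbb P_0$-probability, because $\mathbb E|\theta_i^-|^2=O(K/N)$. By the law of large numbers,

$$\log\Lambda=2\operatorname{Re}\big(t_1^*\mathbf h\psi(\mathbf x)/\sqrt N\big)-|t_1|^2\,\mathbb E|\psi(X)|^2+o_{\mathbb P_0}(1). \tag{24}$$

The limit law of $\Lambda$ has mean one, as does $\Lambda$ itself. Hence $\Lambda$ is uniformly integrable. In particular, convergence in $\mathbb P_0$-probability implies convergence in $\mathbb P$-probability.

*Step 5: A conditional central limit theorem under $\mathbb P_0$.* For $f:\mathcal A\to\mathbb C$, put $\boldsymbol\Delta_f=f(\mathbf x)-\mathbb E_0[f(\mathbf x)|\mathbf z,\mathbf G]$. By Lemma 1(a),

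$$\|\boldsymbol\Delta_f\|^2/N\to m_f:=\mathbb E|f(X)-\hat f|^2.$$

Let $\boldsymbol\Delta_f'$ be a conditionally independent copy given $\mathcal G$. Entry $j$ of $\boldsymbol\Delta_f$ is a bounded function of $(x_j,\mathcal G)$, so

$$\mathbb E_0|\boldsymbol\Delta_f^\dagger\boldsymbol\Delta_f'|^2=\sum_{i,j}\mathbb E_0\big|\mathbb E_0[\Delta_{f,i}\Delta_{f,j}^*|\mathcal G]\big|^2\le C\sum_j\mathbb E_0\big\|\mathbb E_0[\boldsymbol\Delta_f|\mathcal G,x_j]\big\|^2=o(N^2).$$

The last step uses (23) and Lemma 1(b). The side information there is $S$ together with a uniformly random index $j$ and the symbol $x_j$.

Now consider $\mathbb E_0[\exp(2\sqrt{-1}\operatorname{Re}\mathbf h\boldsymbol\Delta_f/\sqrt N)\,|\,\mathcal G,\mathbf h]$. Its mean and its second absolute moment are

$$\mathbb E_0e^{-\|\boldsymbol\Delta_f\|^2/N}\to e^{-m_f}\quad\text{and}\quad\mathbb E_0e^{-\|\boldsymbol\Delta_f-\boldsymbol\Delta_f'\|^2/N}\to e^{-2m_f}.$$

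It therefore converges in probability to $e^{-m_f}$. Apply this to all linear combinations of $\iota$ and $\psi$, and put

$$(\varepsilon_1,\varepsilon_2)=(\mathbf h\boldsymbol\Delta_\iota,\mathbf h\boldsymbol\Delta_\psi)/\sqrt N.$$

The conditional law of this pair given $(\mathcal G,\mathbf h)$ converges weakly, in probability, to $\mathcal{CN}(\mathbf 0,\Sigma)$. Here $\Sigma$ is the error covariance of $(X,\psi(X))$ in the scalar channel. By (9),

$$\Sigma_{11}=m,\qquad\Sigma_{12}=v-m,\qquad\mathbb E|\psi(X)|^2-\Sigma_{22}=v-m.$$

*Step 6: The posterior under $\mathbb P$.* Write $\mathbf h\psi(\mathbf x)/\sqrt N=\mu+\varepsilon_2$. The variable $\mu$ is determined by $(\mathcal G,\mathbf h)$ and has a bounded second moment under $\mathbb P_0$.

By Bayes' rule, the conditional law under $\mathbb P$ is the conditional law under $\mathbb P_0$ weighted by $\Lambda$ and renormalized. By uniform integrability, we may truncate $\Lambda$ at a large constant, use (24) and Step 5, and then remove the truncation. Thus the conditional law of $(t_1,\varepsilon_1,\varepsilon_2)$ is asymptotically $\mathcal{CN}(0,T)\otimes\mathcal{CN}(\mathbf 0,\Sigma)$ weighted by

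$$\exp\big(2\operatorname{Re}t_1^*(\mu+\varepsilon_2)-|t_1|^2\,\mathbb E|\psi(X)|^2\big).$$

The normalizing constant of this weighted law is finite, continuous in $\mu$, and bounded away from zero, which justifies the renormalization.

Under the weighted law, $t_1$ is complex Gaussian with variance $(1/T+v-m)^{-1}$. Given $t_1$, we have $\varepsilon_1\sim\mathcal{CN}((v-m)t_1,m)$. Also, $u_1-\varepsilon_1$ is determined by $(\mathcal G,\mathbf h)$. After a shift, the conditional law of $u_1$ therefore converges weakly, in $\mathbb P$-probability, to $\mathcal{CN}(0,v_T)$.

The mutual information $I(u;u+\sqrt\delta\zeta)$ is a nonnegative, shift-invariant, weakly lower semicontinuous function of the law of $u$. Fatou's lemma gives

$$\liminf h(\tilde u_1|\mathcal G,\mathbf h)\ge\log(\pi e\delta)+\log(1+v_T/\delta).$$

Since $O$ is a function of $(\mathcal G,\mathbf h)$, (22) follows. ∎

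## Appendix C: Proof of Lemma 2

*Step 1: Reduction to finitely many estimators.* Choose $\gamma'<\gamma_e$ with $V(\gamma')<V'$, and fix an admissible $q$. The type (empirical distribution) $\hat p$ of $\mathbf x$ lies in the compact set of distributions with second moment at most one.

For $p$ in this set and $\epsilon>0$, the distribution $p_\epsilon=(p+\epsilon q)/(1+\epsilon)$ is admissible. Choose $\gamma_\epsilon\in(\gamma_e-\epsilon,\gamma_e]$ so that $\Phi(\cdot\,;p_\epsilon,\gamma_\epsilon,1+\epsilon)$ has a unique minimizer $s$.

By (7), all minimizers considered here stay in a compact subset of $(0,\infty)$. As $\epsilon\to0$, the limit points of $s$ minimize $\Phi(\cdot\,;p,\gamma_e,1)$. Likewise, the minimizers for $(p_\epsilon,\gamma',1)$ accumulate only at minimizers for $(p,\gamma',1)$, which are strictly smaller. Hence, for small $\epsilon$,

$$(1+\epsilon)v(p_\epsilon,s)\le(1+\epsilon)V(\gamma')<V'. \tag{25}$$

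Fix such an $\epsilon$. We construct an estimator that works uniformly over all types satisfying $\hat p(a)<p(a)+\epsilon q(a)/2$ for every $a$. Finitely many of these open neighborhoods cover all feasible types, and $J$ will include $\hat p$. It therefore suffices to treat one neighborhood. Below, $B$, $c$, and $\varphi$ refer to $(p_\epsilon,s)$.

*Step 2: The estimator.* The eavesdropper adds noise to reduce its SNR to $\gamma_\epsilon$. It then draws the symbol counts $(N_a)$ of an i.i.d. $p_\epsilon$ vector of length $N'=\lceil(1+\epsilon)N\rceil$.

With probability tending to one, $N_a\ge N[p(a)+\epsilon q(a)/2]$ for all $a$. In that case it chooses $N'-N$ dummy symbols so that $\mathbf x$, extended by them, has counts $(N_a)$. It adds their contribution to $\mathbf z$ through fresh Gaussian columns. This requires knowledge of $\hat p$ only.

Next it computes $\pi_1,\dots,\pi_{N'}$ by the Bayes rule for the i.i.d. prior $p_\epsilon$. Call $\{i\le N':x_i=a\}$ the *class* of $a$. The rule is permutation equivariant and the columns are exchangeable. Given the counts, this has two consequences:

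- The law of $(\pi_i)$ is invariant under permutations within classes.
- The empirical distribution of $(x_i,\pi_i)$ has the same law as in the i.i.d. model.

So Lemma 1(a) applies with $\ell=1+\epsilon$, although $\mathbf x$ is arbitrary.

Let $\Pi$ be the matrix whose row $a$ is the average of $\pi_i$ over the class of $a$. Then $\Pi\to B$ in probability. Let $\mathcal E$ be the event that the padding succeeds and $\|\Pi-B\|\le1/(2\|B^{-1}\|)$. Its probability tends to one, uniformly in $\mathbf x$.

On $\mathcal E$, put

$$c_N=\Pi^{-1}\iota,\qquad\hat x_i=\sum_a\pi_i(a)c_N(a).$$

The vector $c_N$ is bounded and converges to $c$. The average of $\hat x_i$ over the class of $a$ is *exactly* $a$.

Let $J$ consist of $\hat p$, the indicator of $\mathcal E$, and $c_N$ rounded to a grid of mesh $1/N$. It takes at most $N^C$ values. On $\mathcal E$, let $\hat{\mathbf u}_0=\mathbf H(\hat x_1,\dots,\hat x_N)^T/\sqrt N$, computed with the rounded $c_N$. The rounding changes $\hat{\mathbf u}_0$ by at most $C\|\mathbf H\|/N$.

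Outside $\mathcal E$, let $\hat{\mathbf u}_0=\mathbf H\tilde{\mathbf x}/\sqrt N$. Here $\tilde{\mathbf x}=\sqrt N\mathbf G^\dagger\mathbf z/M$ is the matched filter applied to the original observation.

*Step 3: Comparison with independent errors.* Condition on $(\mathbf x,\mathbf H)$. Draw independent $W_i\sim\mathcal{CN}(0,1)$ and put $\varphi_i=\varphi(\sqrt sx_i+W_i)$.

On $\mathcal E$, reorder the $W_i$ within each class so as to minimize $\sum_i|\hat x_i-\varphi_i|^2$, breaking ties uniformly. Given the counts, the joint law remains invariant under permutations within classes. The reordered $W_i$ are thus exchangeable within classes and have unchanged empirical distributions, so they are still i.i.d.

In each class, the empirical distributions of $\hat x_i$ and $\varphi_i$ have the same limit, and the variables are bounded. Hence $\Delta_i=1_{\mathcal E}(\hat x_i-\varphi_i)$ satisfies $\mathbb E\|\boldsymbol\Delta\|^2=o(N)$.

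Write $\boldsymbol\Delta=\bar{\boldsymbol\Delta}+\boldsymbol\Delta^\circ$, where $\bar{\boldsymbol\Delta}$ replaces each entry by its class average. Append $N'-N$ zero columns to $\mathbf H$. We bound three contributions.

- On $\mathcal E$, every class has size proportional to $N$, and the class averages of $\hat x_i$ are exact. Thus $\bar{\boldsymbol\Delta}$ contains only the sampling error of the $\varphi_i$, and $\mathbb E\|\bar{\boldsymbol\Delta}\|^2\le C$. This gives $\mathbb E\|\mathbf H\bar{\boldsymbol\Delta}\|^2\le C\|\mathbf H\|^2$.

- The vector $\boldsymbol\Delta^\circ$ is exchangeable within classes and sums to zero on each class. Given the counts, its second-moment matrix is therefore block diagonal, and each block is a multiple of the centering projection. Each multiple is at most $C/N$ times the conditional mean of $\|\boldsymbol\Delta\|^2$. This gives $\mathbb E\|\mathbf H\boldsymbol\Delta^\circ\|^2=o(1)\|\mathbf H\|_F^2$.

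- By unitary invariance, $\tilde{\mathbf x}-\mathbf x=\vartheta\,\mathbf x/\|\mathbf x\|+\varrho\,\mathbf g_\perp$. Here $\mathbf g_\perp$ is an independent standard Gaussian vector projected orthogonally to $\mathbf x$, and the scalars $\vartheta,\varrho$ have bounded fourth moments. (The first term is absent if $\mathbf x=\mathbf 0$.) Thus $\mathbb E\|\mathbf H(\tilde{\mathbf x}-\mathbf x)\|^4\le C\|\mathbf H\|_F^4$. The same bound holds with $(\varphi_i)_{i\le N}$ in place of $\tilde{\mathbf x}$, because the $\varphi_i-x_i$ are independent, centered, and bounded. By the Cauchy–Schwarz inequality, the event $\mathcal E^c$ contributes $o(1)\|\mathbf H\|_F^2$.

Let $\mathbf h_i$ be column $i$ of $\mathbf H$, and put $\boldsymbol\xi=\sum_{i\le N}\mathbf h_i(\varphi_i-x_i)/\sqrt N$. We have shown that, uniformly in $\mathbf x$,

$$\mathbb E\big\|\hat{\mathbf u}_0-\mathbf H\mathbf x/\sqrt N-\boldsymbol\xi\big\|^2\le o(1)\frac{\|\mathbf H\|_F^2}N+C\frac{\|\mathbf H\|^2}N. \tag{26}$$

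The right side has expectation $o(K)+O(1)=o(K)$ over $\mathbf H$.

*Step 4: Coupling with a white Gaussian vector.* Identify $\mathbb C$ with $\mathbb R^2$, and let $\mathsf H_i$ be the real $2K\times2$ matrix representing $\mathbf h_i$. For Gaussian $\mathbf h_i$ and any symmetric $2\times2$ matrix $\mathsf S$, we have $\mathbb E\,\mathsf H_i\mathsf S\mathsf H_i^T=\frac12(\operatorname{tr}\mathsf S)\mathbf I$. Define

$$D(\mathbf H)=\max_{\mathcal I,\mathsf S}\frac1N\Big\|\sum_{i\in\mathcal I}\Big(\mathsf H_i\mathsf S\mathsf H_i^T-\tfrac12(\operatorname{tr}\mathsf S)\mathbf I\Big)\Big\|_F,$$

where $\mathcal I$ ranges over all subsets of $\{1,\dots,N\}$ and $\mathsf S$ over a fixed basis of the symmetric matrices.

For fixed $(\mathcal I,\mathsf S)$, the Frobenius norm has second moment at most $CK^2N$. It is $C\sqrt N$-Lipschitz on the convex set $\|\mathbf H\|\le3\sqrt N$, whose complement has exponentially small probability. Apply Gaussian concentration to a Lipschitz extension, at deviation $CN$, and take a union bound over the $3\cdot2^N$ choices. Since $D$ has polynomially bounded moments, we obtain

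$$\mathbb E\,D(\mathbf H)\le C(K/\sqrt N+1)=o(\sqrt K). \tag{27}$$

Condition on $(\mathbf x,\mathbf H)$ again. By adding independent Brownian bridges, write $\sqrt2W_i=\mathsf B_i(1)$ for independent standard planar Brownian motions $\mathsf B_i$. The function $\varphi$ is Lipschitz, so the Clark–Ocone formula gives

$$\varphi_i-x_i=\int_0^1\sigma_i(t)\,d\mathsf B_i(t).$$

The $2\times2$ matrices $\sigma_i(t)$ are bounded and independent across $i$, and their laws depend only on $x_i$. Put

$$\Gamma_t=\frac1N\sum_i\mathsf H_i\sigma_i(t)\sigma_i(t)^T\mathsf H_i^T,\qquad\kappa_t=\frac1{2N}\sum_i\mathbb E\|\sigma_i(t)\|_F^2.$$

By polar decomposition and Lévy's characterization, $\boldsymbol\xi=\int_0^1\Gamma_t^{1/2}d\tilde{\mathsf B}_t$ for a standard Brownian motion $\tilde{\mathsf B}$ in $\mathbb R^{2K}$. Define $\boldsymbol\xi_G=\int_0^1\sqrt{\kappa_t}\,d\tilde{\mathsf B}_t$. Since $\kappa_t$ is deterministic, $\boldsymbol\xi_G\sim\mathcal{CN}(\mathbf 0,\bar v\mathbf I_K)$, where

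$$\bar v=\sum_a\hat p(a)\operatorname{Var}(\varphi(Y)|X=a)\le(1+\epsilon)v(p_\epsilon,s)<V'.$$

This uses $\hat p\le(1+\epsilon)p_\epsilon$ and (25).

Apply the Itô isometry and the inequality $(\sqrt x-\sqrt y)^2\le|x-y|$ to the eigenvalues of $\Gamma_t$. This gives

$$\mathbb E\|\boldsymbol\xi-\boldsymbol\xi_G\|^2\le\sqrt{2K}\int_0^1\mathbb E\|\Gamma_t-\kappa_t\mathbf I\|_F\,dt\le C\sqrt K\Big[\frac1N\Big(\sum_i\|\mathbf h_i\|^4\Big)^{1/2}+D(\mathbf H)\Big]. \tag{28}$$

The first term in the bracket bounds the fluctuation of $\Gamma_t$, by independence. The second bounds $\|\mathbb E\Gamma_t-\kappa_t\mathbf I\|_F$, by summing over the $L$ classes. By (27), the right side of (28) has expectation $o(K)$.

Finally, the eavesdropper draws an independent $\mathcal{CN}(\mathbf 0,(V'-\bar v)\mathbf I_K)$ vector. Adding it to $\hat{\mathbf u}_0$ defines $\hat{\mathbf u}$, and adding it to $\boldsymbol\xi_G$ defines $\boldsymbol\nu$. Inequalities (26) and (28) give (11). ∎

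## Appendix D: Proof of Theorem 4

Let $p$ be admissible, and let $s$ minimize $\Phi(\cdot\,;p,\gamma_e,1)$. Since $m_p(s)\le1/(1+s)$, equation (7) gives $s\ge s_G$. Also,

$$-\alpha\log s\le\Phi(s)\le\Phi(\alpha\gamma_e)\le\log L+\alpha-\alpha\log(\alpha\gamma_e).$$

Together with $v\le1/s$, these two bounds prove (14). Part (a) follows, because the right side of (14) is continuous in $\gamma_e$ and $L^{1/\alpha}/\gamma_e=4^{\Delta/\alpha}$.

For part (b), let $r\to\infty$ with $r^2=o(4^\Delta)$. Divide the square $[-r,r]^2$ into $4^b$ cells of side $d=2r/2^b\to0$, and let $\mathcal A$ consist of the cell centers. Draw a $\mathcal{CN}(0,1-2d)$ variable conditioned on the square, and let $X\sim p$ be the center of its cell. Then $p$ is admissible and has mean zero. It converges weakly to $\mathcal{CN}(0,1)$, and $\mathbb E|X|^2\to1$.

Let $\tilde X$ be uniformly distributed on the cell of $X$. Eventually its density is at most one, so $h(\tilde X)\ge0$ and

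$$I_p(s)=I(\tilde X;Y)\ge-\log\pi e(1/s+d^2).$$

For $s\le d^{-2}$, this gives $\Phi(s)\ge(1-\alpha)\log s-C$. For $s\ge d^{-2}$, it gives

$$\Phi(s)\ge\log d^{-2}-\alpha\log\gamma_e-C=\log(4^\Delta/r^2)-C'\to\infty.$$

Since $\Phi(1)$ is bounded, the minimizers are bounded above. They are also bounded below by $s_G$.

Lower semicontinuity of mutual information and the bound $I_p(s)\le\log(1+s)$ show that $I_p(s)\to\log(1+s)$. By monotonicity, the convergence is locally uniform. The minimizers therefore converge to $\alpha/(1-\alpha)$, the unique minimizer of $\log(1+s)-\alpha\log s$. By (7), $m_p(s)\to1-\alpha$.

Finally, $\langle\iota,B\iota\rangle=\mathbb E|X|^2-m_p(s)$. Hence (5) and the Cauchy–Schwarz inequality give

$$v(p,s)\ge\frac{(\mathbb E|X|^2)^2}{\mathbb E|X|^2-m_p(s)}-\mathbb E|X|^2\to\frac{1-\alpha}\alpha.$$

The same argument applies at SNR $2\gamma_e$, and $V(\gamma_e+)\ge V(2\gamma_e)$. The matching upper bound is (14). ∎

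## References

[1] J. Xu, W. Xu, J. Zhu, D. W. K. Ng, and A. L. Swindlehurst, "Secure massive MIMO communication with low-resolution DACs," arXiv:1901.10017, 2019.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[3] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[4] A. Khisti and G. W. Wornell, "Secure transmission with multiple antennas—Part II: The MIMOME wiretap channel," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[5] F. Oggier and B. Hassibi, "The secrecy capacity of the MIMO wiretap channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] S. Goel and R. Negi, "Guaranteeing secrecy using artificial noise," *IEEE Trans. Wireless Commun.*, vol. 7, 2008.

[7] J. Zhu, R. Schober, and V. K. Bhargava, "Linear precoding of data and artificial noise in secure massive MIMO systems," arXiv:1505.00330, 2015.

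[8] P.-H. Lin, S.-H. Lai, S.-C. Lin, and H.-J. Su, "On secrecy rate of the generalized artificial-noise assisted secure beamforming for wiretap channels," arXiv:1202.5830, 2012.

[9] M. A. Teeti, "Downlink secrecy rate of one-bit massive MIMO system with active eavesdropping," arXiv:2003.00246, 2020.

[10] W. Xiong, J. Yang, J. Lin, H. Liu, Z. Xiao, and Q. Li, "Low-cost physical-layer security design for IRS-assisted mMIMO systems with one-bit DACs," arXiv:2602.14292, 2026.

[11] S. Bashar, Z. Ding, and C. Xiao, "On secrecy rate analysis of MIMO wiretap channels driven by finite-alphabet input," arXiv:1104.1014, 2011.

[12] Y. Wu, J.-B. Wang, J. Wang, R. Schober, and C. Xiao, "Secure transmission with large numbers of antennas and finite alphabet inputs," arXiv:1704.07744, 2017.

[13] S. Rezaei Aghdam, A. Nooraiepour, and T. M. Duman, "An overview of physical layer security with finite-alphabet signaling," arXiv:1802.06401, 2018.

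[14] T. Tanaka, "A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[15] D. Guo and S. Verdú, "Randomly spread CDMA: Asymptotics via statistical physics," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[16] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact," arXiv:1607.02524, 2016.

[17] J. Barbier, N. Macris, M. Dia, and F. Krzakala, "Mutual information and optimality of approximate message-passing in random linear estimation," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[18] M. Sáenz and P. Sur, "Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out," arXiv:2601.00091, 2026.

[19] H.-B. Chen and V. Issa, "Differentiability and overlap concentration in optimal Bayesian inference," arXiv:2501.08786, 2025.

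[20] J.-C. Mourrat, "Hamilton–Jacobi equations for finite-rank matrix inference," arXiv:1904.05294, 2019.

[21] E. W. Barankin, "Locally best unbiased estimates," *Ann. Math. Statist.*, vol. 20, 1949.

[22] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[23] P. Diaconis and D. Freedman, "Asymptotics of graphical projection pursuit," *Ann. Statist.*, vol. 12, 1984.

[24] A. W. van der Vaart, *Asymptotic Statistics*. Cambridge Univ. Press, 1998.

[25] R. Eldan, D. Mikulincer, and A. Zhai, "The CLT in high dimensions: Quantitative bounds via martingale embedding," *Ann. Probab.*, vol. 48, 2020.

[26] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[27] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.
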